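\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[all]{xy}

\title{A Short Proof of the Secondary Index Theorem for String Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{{\tt index}}
\newcommand{\cs}{{\tt cs}}
\newcommand{\ch}{{\mathbf{ch}}}
\newcommand{\hA}{\hat{\mathbf{A}}}
\newcommand{\proof}{{\it Proof.$\:\:\:\:$}}
\def\hB{\hspace*{\fill}$\Box$\par\bigskip}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the secondary index theorem of Bunke and Naumann for string manifolds of dimension $4m-1$. Before reduction modulo integral power series, its two sides are homomorphisms from a relative bordism group to a real vector space. They agree on closed manifolds, which generate this group up to torsion, and so they are equal. After multiplication by a fixed $8$-manifold, the same argument removes the assumption that the string manifold is a spin boundary.
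\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary of the results}

The Witten genus of a closed spin manifold of dimension $4m$ is an integral power series, and for a string manifold it is a modular form. From these two properties Bunke and Naumann \cite{BN} derive an invariant in dimension $4m-1$ with values in
$$T_{2m}:=\frac{\R[[q]]}{\Z[[q]]+\cM^\R_{2m}}\ .$$
Here $\cM^\R_{2m}$ is the space of real $q$-expansions of modular forms of weight $2m$ for $SL(2,\Z)$. The invariant has an analytic version $b^{an}$ on $MString_{4m-1}$ and a homotopy-theoretic version $b^{tmf}$ on $tmf_{4m-1}$. Two further versions, $b^{geom}$ and $b^{top}$, are defined on
$$A_{4m-1}:=\ker\big(j:MString_{4m-1}\to MSpin_{4m-1}\big)\ .$$
We recall all four in Section \ref{secdef}. Let $\sigma:MString\to tmf$ be the string orientation. The following statement comprises the secondary index theorem \cite[Thm.~4.2]{BN} and its companions \cite[Lemmas 3.3, 3.4, Prop.~4.3]{BN}.

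\begin{theorem}[Bunke--Naumann]\label{main}
For every $m\ge 1$ the maps $b^{an}$ and $b^{geom}$ are well-defined homomorphisms, and
$$b^{an}_{|A_{4m-1}}=b^{geom}=b^{top}=(b^{tmf}\circ\sigma)_{|A_{4m-1}}\ .$$
\end{theorem}

The purpose of this paper is the proof in Section \ref{secproof}. Its idea is to postpone the division by $\Z[[q]]$. Both $b^{geom}$ and $b^{top}$ lift to homomorphisms from the bordism group of spin manifolds with string boundary to the real vector space
$$Q_{2m}:=\R[[q]]/\cM^\R_{2m}\ .$$
On closed manifolds both lifts are minus the Witten genus. Their difference is therefore a homomorphism from the torsion group $A_{4m-1}$ to a vector space, and it vanishes.

Section \ref{secall} is not needed for Theorem \ref{main}. There we apply the same argument to obtain the equality suggested in \cite[Subsection 1.5, Problem 3]{BN}.

\begin{theorem}\label{full}
For every $m\ge 1$ we have $b^{an}=b^{tmf}\circ\sigma$ on the whole of $MString_{4m-1}$.
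\end{theorem}

\subsection{Relation with earlier work}

The proof in \cite{BN} first establishes the invariance of $b^{an}$ and of $b^{geom}$ in two separate lemmas. Given a string manifold $M$ with a spin zero bordism $Z$, it then constructs a class $\omega\in MSpin_{4m}\otimes\Q$ from a three-dimensional diagram of spectra. It chooses a string zero bordism $V$ of $L$ copies of $M$, identifies $\omega$ with $\frac1L[LZ\cup -V]$, and computes the Witten genus of this manifold.

Our proof shares its basic inputs with theirs: the Pontrjagin--Thom theorem, the fact that $MString_{4m-1}$ is torsion, and an application of Stokes' theorem (Lemma \ref{stokes}). But it needs neither the class $\omega$, nor its geometric identification, nor a zero bordism of a multiple of $M$. The homotopy-theoretic side is evaluated only on closed manifolds, where its value is known by definition. Lemma \ref{stokes} is used once, and the two invariance lemmas become consequences of the index theorem.

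Relative bordism groups have been used for secondary invariants since the work of Conner and Floyd on the $e$-invariant \cite{CF}. Tachikawa and Yamashita \cite{TY} work with the relative group used here and view $b^{geom}$ as part of a differential pairing on it. Uniqueness arguments related to ours appear in \cite[Subsection 4.1]{BN}, where they show that $b^{top}$ is independent of the choice of a map of cofibers, and in the index theorem of Berwick-Evans \cite[Subsection 3.6]{BE}.

Two general theories also treat $b^{an}$ on manifolds which are not spin boundaries. Bunke's universal $\eta$-invariant \cite{Bu} uses analytic $K$-homology and $\Z/l\Z$-index theory. It is developed for complex $K$-theory, and he notes that a real version would be needed to recover the invariant of \cite{BN} completely. Berwick-Evans \cite{BE} recovers the formula for $b^{an}$ within a cohomology theory $KO_{MF}$. For this reason we claim no priority for the statement of Theorem \ref{full}. In its proof we multiply by an auxiliary manifold in order to obtain a boundary, and then divide by the genus of that manifold. This device is taken from Han and Zhang \cite{HZ}, who use powers of $\C P^1$. We use a spin $8$-manifold, which preserves the real structures.

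\subsection{Conventions}

We write $X_n$ for the $n$'th homotopy group of a spectrum $X$. Spin and string structures live on stable tangent bundles. A connection on a manifold means a metric connection on its tangent bundle. If $Z$ has boundary $M$, we require that it restricts to $\nabla^{TM}\oplus d$ on $TZ_{|M}=TM\oplus\R$. Riemannian manifolds have product collars and carry the Levi-Civita connection. Numbers in references to \cite{BN} are those of the arXiv version.

\section{The four invariants}\label{secdef}

This section contains the definitions of \cite{BN} and the standard facts on which they rest. No result of \cite{BN} is used.

\subsection{The Witten genus}

Put $\kappa_m:=1$ for even $m$ and $\kappa_m:=\frac12$ for odd $m$. Let
$$G_{2k}:=-\frac{B_{2k}}{4k}+\sum_{n\ge1}\sum_{d|n}d^{2k-1}q^n$$
be the Eisenstein series, and let $N_{2k}:=\sum_i x_i^{2k}$, where the Pontrjagin classes $p_1,p_2,\dots$ are the elementary symmetric functions of the $x_i^2$. In $\Q[[q]][[p_1,p_2,\dots]]$ we define
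$$\Theta:=\exp\Big(\sum_{k\ge2}\frac{2G_{2k}}{(2k)!}N_{2k}\Big)\ ,\qquad
\Phi:=\Theta\, e^{G_2p_1}\ ,\qquad
\tilde\Phi:=\Theta\,\frac{e^{G_2p_1}-1}{p_1}\ .$$
Thus
\begin{equation}\label{split}
\Phi=\Theta+p_1\tilde\Phi\ .
\end{equation}
For $k\ge2$ the series $G_{2k}$ is modular of weight $2k$. Hence the part of $\Theta$ of degree $4m$ has its coefficients in $\cM^\R_{2m}$. On a manifold with connection, $\Theta$, $\Phi$ and $\tilde\Phi$ denote the corresponding Chern--Weil forms. For a compact spin manifold $Z$ of dimension $4m$ with connection we set
$$I(Z):=\kappa_m\int_Z\Phi\in\R[[q]]\ .$$

For a real vector bundle $E$ we define virtual bundles $R_n(E)$ by
$$\sum_{n\ge0}q^nR_n(E)=\bigotimes_{k\ge1}Sym_{q^k}(E-\mathrm{rk}\,E)\ .$$
This series takes direct sums to tensor products and equals $1$ on trivial bundles. We have $\Phi=\hA\cdot\sum_n q^n\ch(R_n(TZ)\otimes\C)$, see \cite[Ch.~6.3]{HBJ}.

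The homotopy-theoretic invariants are defined in terms of the homotopy commutative square of ring spectra \cite{AHR}
\begin{equation}\label{square}
\xymatrix{MString\ar[r]^j\ar[d]_\sigma&MSpin\ar[d]^R\\ tmf\ar[r]^-W&KO[[q]]}\ .
\end{equation}
Here $R$ is the Witten genus. Under $KO[[q]]_{4m}\cong\Z[[q]]$ it sends the class of a closed spin manifold $X$ to $I(X)$. The group $tmf_{4m-1}$ is torsion, and $W$ identifies $tmf_{4m}\otimes\Q$ with the space $\cM^\Q_{2m}$ of rational modular forms \cite{Ho}.

\subsection{The geometric and the analytic invariant}

We use the following facts about geometric string structures \cite[Cor.~1.3.2, Thms.~1.3.3, 1.3.4]{Wa}. On a string manifold with connection, the string structure has a geometric refinement. A refinement determines a $3$-form $H$ with $2\,dH=p_1$, compatibly with restriction to the boundary. Another refinement of the same string structure, for the same connection, changes $H$ by an exact form. For a closed string manifold $M$ of dimension $4m-1$ with connection, the series
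$$\cs(M):=2\kappa_m\int_MH\wedge\tilde\Phi\in\R[[q]]$$
is therefore independent of the refinement.

Let $\xi(D):=\frac12(\eta(D)+\dim\ker D)$ be the reduced $\eta$-invariant of an operator $D$. For a closed Riemannian spin manifold $M$ of dimension $4m-1$ with Dirac operator $D_M$ we put
$$\eta(M):=-\kappa_m\sum_{n\ge0}q^n\,\xi\big(D_M\otimes R_n(TM)\big)\in\R[[q]]\ .$$
For odd $m$ the spinor bundles in dimensions $4m-1$ and $4m$ are quaternionic. Eigenspaces of Dirac operators twisted by real bundles then have even dimension, and indices are even. The Atiyah--Patodi--Singer theorem \cite{APS} thus gives
\begin{equation}\label{aps}
I(Z)+\eta(\partial Z)\in\Z[[q]]
\end{equation}
for every compact Riemannian spin manifold $Z$ of dimension $4m$.

\begin{ddd}
Let $M$ be a closed string manifold of dimension $4m-1$. Given a Riemannian metric on $M$, we set
$$b^{an}(M):=[\cs(M)+\eta(M)]\in T_{2m}\ .$$
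Given a spin zero bordism $Z$ of $M$ with a connection, we set
$$b^{geom}(M):=[\cs(M)-I(Z)]\in T_{2m}\ .$$
\end{ddd}

We do not assume that these classes are independent of the choices. In \cite{BN} each twisted operator $D$ is first made invertible by a smoothing perturbation $\tau$, quaternionic for odd $m$, and $-\xi(D+\tau)$ takes the place of $-\xi(D)$. The difference is a spectral flow, which is even for odd $m$. So both definitions give the same class in $T_{2m}$.

\subsection{The homotopy-theoretic invariants}

Let $F$ and $P$ be the cofibers of $j$ and $W$. We regard their homotopy groups as relative homotopy groups, with boundary operator $\partial$. The square (\ref{square}) induces a map $\bar\sigma:F\to P$ and a commutative diagram with exact rows
$$\xymatrix@C=0.6cm{
MString_{4m}\ar[r]\ar[d]&MSpin_{4m}\ar[r]^-i\ar[d]^R&F_{4m}\ar[r]^-\partial\ar[d]^{\bar\sigma}&A_{4m-1}\ar[r]\ar[d]^\sigma&0\\
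tmf_{4m}\ar[r]^-W&\Z[[q]]\ar[r]^-i&P_{4m}\ar[r]^-\partial&tmf_{4m-1}\ar[r]&0}\ .$$
The lower row ends with zero because $KO_{4m-1}=0$. Tensoring it with $\Q$ gives the isomorphism in the composition
$$\rho:P_{4m}\to P_{4m}\otimes\Q\cong\frac{\Z[[q]]\otimes\Q}{\cM^\Q_{2m}}\to Q_{2m}\ .$$
By construction $\rho(i(f))$ is the class of $f$ for all $f\in\Z[[q]]$. In particular, for a closed spin manifold $X$ of dimension $4m$,
\begin{equation}\label{closed}
\rho\big(\bar\sigma(i[X])\big)=I(X)\quad\mbox{in }Q_{2m}\ .
\end{equation}

\begin{ddd}\label{deftop}
The homomorphisms $b^{top}:A_{4m-1}\to T_{2m}$ and $b^{tmf}:tmf_{4m-1}\to T_{2m}$ are given by
$$b^{top}(\partial y):=[-\rho(\bar\sigma(y))]\ ,\qquad b^{tmf}(\partial z):=[-\rho(z)]\ ,$$
where $y\in F_{4m}$ and $z\in P_{4m}$.
\end{ddd}

They are well-defined, since another choice of $y$ or $z$ changes the value in $Q_{2m}$ by the class of an integral series. The minus sign is the one in \cite[Subsection 4.1]{BN}. That paper uses the connective cover $ko[[q]]$ in place of $KO[[q]]$. By the five lemma this does not change $P_{4m}$, and hence it does not change the invariants.

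\section{The secondary index theorem}\label{secproof}

\subsection{Spin manifolds with string boundary}

By the relative Pontrjagin--Thom theorem \cite[Chs.~I, II]{St}, $F_{4m}$ is the bordism group of pairs $(Z,M)$. Here $Z$ is a compact spin manifold of dimension $4m$, and $M$ is its boundary, equipped with a string structure. The map $i$ is the inclusion of closed manifolds, and $\partial[Z,M]=[M]$. A pair represents zero if and only if $M$ has a string zero bordism $V$ such that $Z\cup_M-V$ is a spin boundary.

We will use the following remark about any bordism group, whose cycles may carry connections or metrics.
\begin{quote}
$(*)$ An additive function on cycles which vanishes on all cycles representing zero defines a homomorphism on the bordism group.
\end{quote}
Indeed, two cycles in the same class both represent zero after one adds the same cycle from the opposite class.

\begin{lem}\label{stokes}
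If $V$ is a compact string manifold of dimension $4m$ with connection, then $I(V)=\cs(\partial V)$ in $Q_{2m}$.
\end{lem}
\proof
Choose a geometric refinement of the string structure of $V$. Then (\ref{split}) reads $\Phi=\Theta+d(2H\wedge\tilde\Phi)$. Integrate over $V$, and use Stokes' theorem and $\int_V\Theta\in\cM^\R_{2m}$.
\hB

\subsection{The index theorem before reduction}

\begin{theorem}\label{rel}
Let $Z$ be a compact spin manifold of dimension $4m$ with connection and with string boundary $M$. Then
$$\rho\big(\bar\sigma[Z,M]\big)=I(Z)-\cs(M)\quad\mbox{in }Q_{2m}\ .$$
\end{theorem}
\proof
Denote the right-hand side by $\beta(Z,M)$. It is additive under disjoint union. Suppose that $[Z,M]=0$, and choose $V$ as above. Extend the connection from $Z$ to $Z\cup_M-V$. The Pontrjagin numbers of this boundary vanish, so $I(Z)=I(V)$. Lemma \ref{stokes} gives $\beta(Z,M)=0$. By $(*)$ we obtain a homomorphism $\beta:F_{4m}\to Q_{2m}$.

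By (\ref{closed}) the difference $\beta-\rho\circ\bar\sigma$ vanishes on closed manifolds. It therefore factors over
$$F_{4m}/i(MSpin_{4m})\cong A_{4m-1}\subseteq MString_{4m-1}\ .$$
This group is torsion, because $MString_*\otimes\Q$ is dual to $H^*(BString;\Q)=\Q[p_2,p_3,\dots]$. Since $Q_{2m}$ is torsion-free, $\beta=\rho\circ\bar\sigma$.
\hB

\subsection{Proof of Theorem \ref{main}}

Let $[M]\in A_{4m-1}$, and let $Z$ be any spin zero bordism of $M$ with any connection. Reducing Theorem \ref{rel} modulo $\Z[[q]]$ gives
$$b^{geom}(M)=\big[-\rho(\bar\sigma[Z,M])\big]=b^{top}([M])\ .$$
In particular $b^{geom}(M)$ depends only on $[M]$. Given any Riemannian metric on $M$, we extend it over $Z$ and get $b^{an}(M)=b^{geom}(M)$ from (\ref{aps}). It follows that $b^{an}(M)=0$ whenever $[M]=0$. By $(*)$, $b^{an}$ is a homomorphism on all of $MString_{4m-1}$. Finally, $b^{top}=b^{tmf}\circ\sigma$ on $A_{4m-1}$ follows from Definition \ref{deftop} and $\partial\circ\bar\sigma=\sigma\circ\partial$.
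\hB

\section{String manifolds which are not spin boundaries}\label{secall}

In this section we prove Theorem \ref{full} by replacing zero bordisms of $M$ with zero bordisms of a product $M\times B$.

\subsection{Multiplication by a Bott manifold}

By Milnor and Kervaire \cite{MK} there is a closed connected oriented $8$-manifold $B$ which is parallelizable outside a point and has $\hat A$-genus $1$. We fix a spin structure and a Riemannian metric on $B$. The series
$$u:=I(B)=\sum_{n\ge0}q^n\,\ind\big(D_B\otimes R_n(TB)\big)$$
has constant term $1$, so it is a unit in $\Z[[q]]$. Note that $\kappa_{m+2}=\kappa_m$.

\begin{lem}\label{bott}
Let $M$ be a closed Riemannian spin manifold of dimension $4m-1$.
\begin{enumerate}
\item $M\times B$ is a spin boundary.
\item $\eta(M\times B)-u\,\eta(M)\in\Z[[q]]$.
\end{enumerate}
\end{lem}
\proof
We have $w_k(B)=0$ for $1\le k\le7$, and Wu's formula then gives $w_8(B)=0$. So the Stiefel--Whitney classes of $M\times B$ are pulled back from $M$, and its Stiefel--Whitney numbers vanish. Its $KO$-characteristic numbers lie in $KO_{4m+7}=0$. By Anderson, Brown and Peterson \cite{ABP} these two kinds of numbers determine the spin bordism class. This proves the first assertion.

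Let $D$ and $D'$ be Dirac operators on $M$ and $B$ twisted by real bundles. Let $\gamma$ be the grading of the spinors on $B$, and let $h^\pm$ be the dimensions of the even and the odd part of $\ker D'$. The Dirac operator on the product is $\mathcal D=D\otimes\gamma+1\otimes D'$. It anticommutes with $1\otimes\gamma D'$. On the orthogonal complement of $\ker(1\otimes D')$ it is therefore invertible with symmetric spectrum. On $\ker(1\otimes D')$ it consists of $h^+$ copies of $D$ and $h^-$ copies of $-D$. Hence
$$\xi(\mathcal D)=(h^+-h^-)\,\xi(D)+h^-\dim\ker D\ .$$
The last term is even for odd $m$. The second assertion follows by summation, since $R_n(T(M\times B))=\sum_{k+l=n}R_k(TM)\boxtimes R_l(TB)$.
\hB

\subsection{The index theorem for products}

The class $R([B])\in KO[[q]]_8$ is $u$ times the Bott class, so it is invertible. We define
$$j':=[B]\cdot j:MString\to\Sigma^{-8}MSpin\ ,$$
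$$R':=R([B])^{-1}\cdot R:\Sigma^{-8}MSpin\to KO[[q]]\ .$$
Since $R$ is multiplicative, $R'\circ j'\simeq R\circ j\simeq W\circ\sigma$. Let $F'$ be the cofiber of $j'$. As before we get a map $\bar\sigma':F'\to P$ with $\partial\circ\bar\sigma'=\sigma\circ\partial$. For a closed spin manifold $X$ of dimension $4m+8$ it satisfies
\begin{equation}\label{closed2}
\rho\big(\bar\sigma'(i[X])\big)=u^{-1}I(X)\quad\mbox{in }Q_{2m}\ .
\end{equation}
Here and below, products with $u^{-1}$ are formed in $\R[[q]]$ before passing to $Q_{2m}$.

An element of $F'_{4m}$ is represented by a map $S^{4m-1}\to MString$ together with an extension of its composition with $j'$ over the disc. On Thom spaces, $j'$ is given by the smash product with the collapse map of $B$. So if the first map yields the manifold $M$ by transversality, then its composition with $j'$ yields $M\times B$.

Applying transversality also to the extensions and to homotopies, we identify $F'_{4m}$ with the bordism group of pairs $(Z,M)$, where $M$ is a closed string manifold of dimension $4m-1$ and $Z$ is a spin zero bordism of $M\times B$. Again $\partial[Z,M]=[M]$. A pair represents zero if and only if $M$ has a string zero bordism $V$ such that $Z\cup-(V\times B)$ is a spin boundary. We equip each pair with a Riemannian metric on $M$ and an extension of the product metric of $M\times B$ over $Z$.

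\begin{prop}\label{rel2}
For every such pair we have
$$\rho\big(\bar\sigma'[Z,M]\big)=u^{-1}I(Z)-\cs(M)\quad\mbox{in }Q_{2m}\ .$$
\end{prop}
\proof
If $[Z,M]=0$, choose $V$ as above and extend the metric of $M$ over $V$. Then $I(Z)=I(V\times B)=u\,I(V)$ by the multiplicativity of $\Phi$. The right-hand side thus vanishes by Lemma \ref{stokes}, and by $(*)$ it defines a homomorphism on $F'_{4m}$. By (\ref{closed2}) the difference of the two sides factors over $F'_{4m}/i(MSpin_{4m+8})$. This is a subgroup of the torsion group $MString_{4m-1}$, so the difference is zero.
\hB

\subsection{Proof of Theorem \ref{full}}

Let $M$ be any closed Riemannian string manifold of dimension $4m-1$. By Lemma \ref{bott} we can choose a Riemannian spin zero bordism $Z$ of $M\times B$. The same lemma and (\ref{aps}) give $I(Z)+u\,\eta(M)\in\Z[[q]]$. Since $u$ is a unit in $\Z[[q]]$, also $u^{-1}I(Z)+\eta(M)\in\Z[[q]]$. Proposition \ref{rel2} now shows that
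$$b^{an}(M)=\big[\cs(M)-u^{-1}I(Z)\big]=\big[-\rho(\bar\sigma'[Z,M])\big]=b^{tmf}(\sigma[M])\ ,$$
where the last equality holds because $\partial(\bar\sigma'[Z,M])=\sigma[M]$.
\hB

\end{document}
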